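# A short proof of the comparison principle for eikonal equations on networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pozza proved that, for the critical eikonal Hamilton–Jacobi equation on a finite network, a supersolution that dominates a subsolution on the Aubry set dominates it everywhere. We prove this directly from the definitions, using two explicit families of test functions and the pigeonhole principle. The proof uses no Hopf–Lax formula, optimal curves, regularization of subsolutions or doubling of variables, and it quotes no result on viscosity solutions. It also covers the supercritical case and lower semicontinuous supersolutions. We then derive the existence and uniqueness theorem.

## 1. Introduction

### Previous results

Schieborn and Camilli [SC] proved a comparison theorem for eikonal equations on networks by Ishii's method [I]. They assume that a strict subsolution exists, which excludes the critical level.

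Siconolfi and Sorrentino [SS] treated the critical level by reducing the equation to a discrete equation on the vertices. They showed that solutions are determined by their values on an Aubry set. They need $s\mapsto\min_p H_\gamma(s,p)$ to be constant on certain arcs, and they do not consider supersolutions on the network.

Pozza [P] removed that hypothesis. He proved comparison between sub- and supersolutions [P, Theorems 5.3 and 5.4], and deduced existence and uniqueness with data on the Aubry set [P, Theorem 5.5]. His is the only proof I know of the comparison principle in this generality. A recent preprint [N], of which I have seen only an excerpt, studies uniqueness on infinite networks and constructs for this purpose a subsolution that is strict at the vertices outside the Aubry set.

To compare a subsolution $w$ with a supersolution $v$, the proof in [P] takes five steps.

1. It replaces $w$ by a solution $u$ given by the Hopf–Lax formula. This rests on a theory of optimal curves [P, Theorem 4.8 and Appendix A].
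2. It approximates $u$ by $C^1$ strict subsolutions, to move a minimum of $v-u$ to a vertex [P, Lemma 5.1].
3. It identifies $u$ on an incoming arc, using a characterization of state-constraint solutions from [SS], through [P, Lemma 5.2].
4. It propagates the minimum along that arc by a second approximation, at levels just below the critical one.
5. It repeats this backwards until a cycle of zero cost appears.

### What is new

We keep step 5 and dispense with steps 1–4. The point is that the functions used to test $v$ need not approximate $w$, or depend on it at all. One explicit family, formula (4) below, bounds an increment of $v$ from below, at vertices and at interior points alike. The subsolution enters only through a standard bound on its increments, which we prove in a few lines.

Our lower bound is a form of the classical superoptimality principle (see [BC]). Testing a supersolution with a smooth strict subsolution is also classical, and is used in [P]. The contribution is the choice (4) and the resulting proof.

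Section 3 is the complete proof of the comparison principle. Section 4 and the appendix recover the existence theory of [P], and are not used in that proof.

## 2. Setting and statement

The hypotheses are those of [P].

**The network.** The connected set $\Gamma\subset\mathbb R^N$ is the union of finitely many regular simple $C^1$ arcs $\gamma:[0,1]\to\mathbb R^N$. Loops, with $\gamma(0)=\gamma(1)$, are allowed. The reverse $\tilde\gamma(s)=\gamma(1-s)$ of an arc is an arc, and $\gamma((0,1))$ meets no arc other than $\gamma$ and $\tilde\gamma$. The endpoints of the arcs form the set $V$ of vertices.

**The Hamiltonians.** Each arc carries a continuous function $H_\gamma(s,p)$ on $[0,1]\times\mathbb R$, coercive and strictly quasiconvex in $p$, with $H_{\tilde\gamma}(s,p)=H_\gamma(1-s,-p)$. Fix a level
$$a\ \ge\ a_0:=\max_\gamma\,\max_s\,\min_p H_\gamma(s,p).$$
There are then numbers $\sigma_\gamma^-(s)\le\sigma_\gamma^+(s)$ such that
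$$
\{p:H_\gamma(s,p)\le a\}=[\sigma_\gamma^-(s),\sigma_\gamma^+(s)],\qquad
\{p:H_\gamma(s,p)<a\}=(\sigma_\gamma^-(s),\sigma_\gamma^+(s)).\tag{1}
$$
We omit the index $\gamma$ when it is clear.

**Sub- and supersolutions.** Test functions $\varphi$ are $C^1$. A *subsolution* is a continuous $w:\Gamma\to\mathbb R$ such that $H_\gamma(t,\varphi'(t))\le a$ whenever $w\circ\gamma-\varphi$ has a local maximum at $t\in(0,1)$.

A lower semicontinuous $v:\Gamma\to\mathbb R$ is a *supersolution at* $x$ if the following holds.

- If $x=\gamma(t)$ with $0<t<1$, then $H_\gamma(t,\varphi'(t))\ge a$ whenever $v\circ\gamma-\varphi$ has a local minimum at $t$. This condition is the same for $\gamma$ and $\tilde\gamma$.
- If $x\in V$, there is at least one arc $\gamma$ with $\gamma(1)=x$ such that $H_\gamma(1,\varphi'(1))\ge a$ whenever $v\circ\gamma-\varphi$ has a local minimum at $1$ relative to $[0,1]$.

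A *solution* is a subsolution that is a supersolution at every point. The *critical value* $c$ is the infimum of the levels $a\ge a_0$ that admit a subsolution. It is finite, because constants are subsolutions for large $a$.

**Costs.** A *segment* is a piece of an arc $\gamma$, run from a parameter $r$ to a parameter $t\ne r$. Its *cost* is
$$
\ell_\gamma(r,t)=
\begin{cases}\int_r^t\sigma_\gamma^+(s)\,ds,& r\le t,\\[3pt]
\int_r^t\sigma_\gamma^-(s)\,ds,& r\ge t.\end{cases}
$$
The integrands are continuous by Lemma 1 below. Since $\sigma^+_{\tilde\gamma}(s)=-\sigma^-_\gamma(1-s)$, the cost is unchanged if the same segment is described using $\tilde\gamma$.

A *chain* is a finite concatenation of segments, and its cost is the sum of their costs. A *circuit* is a chain of whole arcs that forms a simple closed curve.

**The Aubry set.** A point is *degenerate* if it equals $\gamma(s)$ for some $\gamma$ and $s\in[0,1]$ with $\sigma_\gamma^-(s)=\sigma_\gamma^+(s)$. Let $\mathcal A_a$ consist of the degenerate points and the points on circuits of cost zero. The *Aubry set* is $\mathcal A_c$.

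**Theorem 1 (comparison).** *Let $a\ge a_0$, and let $K\subset\Gamma$ be a closed set containing $\mathcal A_a$. Let $w$ be a subsolution, and let $v:\Gamma\to\mathbb R$ be lower semicontinuous and a supersolution at every point of $\Gamma\setminus K$. If $v\ge w$ on $K$, then $v\ge w$ on $\Gamma$.*

*Moreover, $\mathcal A_a=\emptyset$ when $a>c$, so in that case $K$ may be any closed set.*

The cases $a=c$ and $a>c$ give Theorems 5.3 and 5.4 of [P], where $v$ is assumed continuous. In [P] the Aubry set is defined using absolutely continuous simple closed curves. Circuits are such curves, so that set contains $\mathcal A_c$, which is all this deduction needs. The appendix shows that the two sets are equal.

## 3. Proof of Theorem 1

The first two lemmas are standard. We prove them so that nothing has to be quoted.

**Lemma 1.** *The functions $\sigma_\gamma^\pm$ are continuous.*

*Proof.* Fix $s_0$, put $p=\sigma^+(s_0)$, and let $q>p$. For $s$ near $s_0$ we have $H(s,q)>\max\{a,H(s,p)\}$, so quasiconvexity forces $\sigma^+(s)<q$. Thus $\sigma^+$ is upper semicontinuous, and likewise $\sigma^-$ is lower semicontinuous. As $\sigma^-\le\sigma^+$, this gives continuity at $s_0$ if $\sigma^-(s_0)=\sigma^+(s_0)$. Otherwise, each $q\in(\sigma^-(s_0),\sigma^+(s_0))$ satisfies $H(s,q)<a$ for $s$ near $s_0$, which gives the two opposite semicontinuities. ∎

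**Lemma 2.** *Every subsolution $w$ satisfies, on every segment,*
$$w(\gamma(t))-w(\gamma(r))\le\ell_\gamma(r,t).\tag{2}$$

*Proof.* By reversal and continuity we may assume $r<t<1$. For $\varepsilon>0$ let
$$\varphi(s)=\int_r^s\sigma^++\frac{\varepsilon}{1-s}.$$
The function $w\circ\gamma-\varphi$ tends to $-\infty$ at $1$, so it has a maximum on $[r,1)$. Since $\varphi'>\sigma^+$, we have $H(s,\varphi'(s))>a$, so the maximum can only be at $r$. Hence $w(\gamma(t))-w(\gamma(r))\le\varphi(t)-\varphi(r)$. Let $\varepsilon\to0$. ∎

**Lemma 3.** *Let $K$ and $v$ be as in Theorem 1, and let $x\notin K$. There is a segment from some $y\in K\cup V$ to $x$ whose cost $\ell$ satisfies*
$$\ell\le v(x)-v(y).\tag{3}$$

*Proof.* If $x$ is a vertex, let $\gamma$ be the arc given by the supersolution condition, and put $t=\beta=1$. Otherwise write $x=\gamma(t)$ with $0<t<1$, and let $\beta$ be the first parameter after $t$ with $\gamma(\beta)\in K\cup V$. In both cases let $\alpha$ be the last parameter before $t$ with $\gamma(\alpha)\in K\cup V$. These parameters exist because $K$ is closed and $x\notin K$.

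Put $B=\{\alpha,\beta\}\setminus\{t\}$. Define $\varphi_n\in C^1([0,1])$ by $\varphi_n(t)=0$ and
$$
\varphi_n'(s)=\frac{\sigma^+(s)+\sigma^-(s)}2+\frac{\sigma^+(s)-\sigma^-(s)}2\,\tanh\big(n(t-s)\big).\tag{4}
$$

If $s\in[\alpha,\beta]\setminus B$, then $\gamma(s)\notin K$, so $\gamma(s)$ is not degenerate. Hence $\sigma^-(s)<\varphi_n'(s)<\sigma^+(s)$, that is, $H(s,\varphi_n'(s))<a$. By the supersolution condition, $v\circ\gamma-\varphi_n$ cannot attain its minimum over $[\alpha,\beta]$ at such an $s$. This includes $s=1$ when $x$ is a vertex. The minimum is therefore attained on $B$, and
$$v(x)\ \ge\ \min_{r\in B}\big(v(\gamma(r))-\varphi_n(r)\big).$$

As $n\to\infty$, the derivative $\varphi_n'$ converges boundedly to $\sigma^+$ on the left of $t$ and to $\sigma^-$ on the right. So $-\varphi_n(r)=\int_r^t\varphi_n'\to\ell_\gamma(r,t)$. Since $B$ is finite, $v(x)\ge v(\gamma(r))+\ell_\gamma(r,t)$ for some $r\in B$. Take $y=\gamma(r)$. ∎

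**Proof of Theorem 1.** Suppose that $\min_\Gamma(v-w)<0$, and let $M$ be the set of minimum points. Then $M\cap K=\emptyset$.

For $x\in M$, Lemmas 2 and 3 give a segment from some $y\in K\cup V$ to $x$ whose cost $\ell$ satisfies
$$w(x)-w(y)\ \le\ \ell\ \le\ v(x)-v(y).$$
Thus $(v-w)(y)\le(v-w)(x)$. It follows that $y\in M$ and that both inequalities are equalities. As $y\notin K$, the point $y$ is a vertex.

So $M$ contains a vertex, and each vertex $x\in M$ is the end of an arc that starts at a vertex $y\in M$ and has cost $w(x)-w(y)$. Follow such arcs backwards until a vertex first repeats. This produces a closed chain of arcs through distinct vertices of $M$, and its cost telescopes to zero.

Such a chain is either a circuit or a pair $\gamma,\tilde\gamma$. In the second case its cost is $\int_0^1(\sigma_\gamma^+-\sigma_\gamma^-)=0$, so every point of $\gamma$ is degenerate. In both cases its vertices lie in $\mathcal A_a\subset K$. This contradicts $M\cap K=\emptyset$.

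Finally, let $a>c$, and choose a level $b\in[c,a)$ that admits a subsolution. By (1), passing from $b$ to $a$ strictly increases $\sigma^+$ and strictly decreases $\sigma^-$. So no point is degenerate at level $a$. Every circuit has nonnegative cost at level $b$, by summing (2), and hence positive cost at level $a$. Thus $\mathcal A_a=\emptyset$. ∎

## 4. Existence, uniqueness and the Hopf–Lax formula

Let $S(y,x)$ be the infimum of the costs of chains from $y$ to $x$. The empty chain, of cost zero, is allowed when $x=y$. By the appendix, $S$ is the semidistance $S_a$ of [P].

The following theorem contains Theorems 4.8 and 5.5 of [P]. Its existence part is the usual shortest-path argument, as in [SS] and [P].

**Theorem 2.**

(i) *Let $a\ge c$, let $K\subset\Gamma$ be closed and nonempty, and let $g:K\to\mathbb R$ be continuous. Then*
$$u(x)=\min_{y\in K}\big(g(y)+S(y,x)\big)$$
*is the largest subsolution with $u\le g$ on $K$. It is a supersolution at every point of $(\Gamma\setminus K)\cup\mathcal A_a$.*

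(ii) *The set $\mathcal A_c$ is closed and nonempty. Let $a=c$ and $K=\mathcal A_c$, and suppose that $g(x)-g(y)\le S(y,x)$ for all $x,y\in K$. Then $u$ is the unique solution equal to $g$ on $\mathcal A_c$.*

*Proof.* Every level $a\ge c$ has the following property:
$$\text{all closed chains have nonnegative cost.}\tag{5}$$
For $a>c$ a subsolution exists, and we sum (2). As $a\downarrow c$, the functions $\sigma^\pm$ converge monotonically to those of level $c$, so (5) holds there too. We prove (i) for any level $a\ge a_0$ satisfying (5).

*Optimal chains.* Since $\ell_\gamma(r,t)=\max\{\int_r^t\sigma^+,\int_r^t\sigma^-\}$, we have $\ell_\gamma(r,t)\le\ell_\gamma(r,s)+\ell_\gamma(s,t)$. So two consecutive segments that meet outside $V$ can be merged, or cancelled, without raising the cost. By (5), closed subchains can also be deleted.

It therefore suffices to consider chains whose junctions are distinct vertices. There are finitely many of these from $y$ to $x$, so $S(y,x)$ is finite and attained. Also $S(x,x)=0$, and $S$ satisfies the triangle inequality. Together with $S(\gamma(r),\gamma(t))\le C|t-r|$, this shows that $S$ is continuous. Hence $u$ is well defined and continuous.

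*Subsolution.* By the triangle inequality, $u$ satisfies (2). If $u\circ\gamma-\varphi$ has a local maximum at $t\in(0,1)$, then $\varphi(t)-\varphi(r)\le\ell_\gamma(r,t)$ for $r$ near $t$. Dividing by $t-r$ and letting $r\to t$ from each side gives $\sigma^-(t)\le\varphi'(t)\le\sigma^+(t)$. So $u$ is a subsolution, and $u\le g$ on $K$ because $S(x,x)=0$.

If $w$ is another such subsolution, summing (2) gives $w(x)\le g(y)+S(y,x)$ for all $y\in K$. Thus $w\le u$.

*Supersolution.* At a degenerate point $x=\gamma(t)$, with $\sigma^-_\gamma(t)=\sigma^+_\gamma(t)$, we may assume $t>0$ by reversal. Then $H_\gamma(t,\cdot)\ge a$ by (1), and there is nothing to check.

Any other $x\in(\Gamma\setminus K)\cup\mathcal A_a$ is the end of a nonempty chain from some point $y$, with cost at most $u(x)-u(y)$. Indeed, if $x\notin K$, take an optimal chain from an optimal $y\in K$ and use $u(y)\le g(y)$. If $x$ lies on a circuit of cost zero, take that circuit, started at $x$.

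Since $u$ satisfies (2), equality must hold in (2) on every segment of this chain, and on every subsegment. Write the last segment as running along $\gamma$ from $r$ to $t>r$. Then $u\circ\gamma$ has left derivative $\sigma^+(t)$ at $t$. If $u\circ\gamma-\varphi$ has a local minimum at $t$ relative to $[0,1]$, it follows that $\varphi'(t)\ge\sigma^+(t)$. Hence $H_\gamma(t,\varphi'(t))\ge a$. This proves (i).

*Proof of (ii).* The set $\mathcal A_c$ is closed, by Lemma 1 and because there are finitely many circuits.

Suppose it is empty. Then $a_0<c$, since no point is degenerate, and every circuit has positive cost at level $c$. By (1), as $b\uparrow c$ the functions $\sigma^\pm$ of level $b$ converge monotonically to those of level $c$. So all circuits have positive cost at some level $b\in[a_0,c)$.

Merging segments cyclically turns any closed chain into a possibly empty closed chain of whole arcs, without raising its cost. That chain splits into circuits and pairs $\gamma,\tilde\gamma$, so (5) holds at level $b$. The proof of (i) now gives a subsolution at level $b<c$, a contradiction.

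Finally, the hypothesis on $g$ gives $u=g$ on $\mathcal A_c$. By (i), $u$ is a solution. Uniqueness follows by applying Theorem 1 in both directions. ∎

## Appendix. Chains and absolutely continuous curves

In [P], the Aubry set and the semidistance are defined using the *action* $\int_0^T\sigma_a(\xi,\dot\xi)$ of absolutely continuous curves $\xi:[0,T]\to\Gamma$. Here
$$\sigma_a\big(\gamma(s),\lambda\dot\gamma(s)\big)=\max\{\lambda\sigma_\gamma^+(s),\lambda\sigma_\gamma^-(s)\}\qquad(0<s<1),$$
and $\sigma_a(x,0)=0$ at vertices. The other values at vertices do not matter, since $\dot\xi=0$ almost everywhere on $\xi^{-1}(V)$. A chain is a curve whose action equals its cost. The next two facts therefore show that the definitions of [P] agree with ours.

**(a)** *For every curve $\xi$ there is a chain with the same endpoints whose cost is at most the action of $\xi$.*

On each component $I$ of $\{\tau:\xi(\tau)\notin V\}$ we can write $\xi=\gamma\circ\eta$ for one arc $\gamma$. Since the arcs are regular, $\eta$ is locally absolutely continuous and $|\dot\eta|\le C|\dot\xi|$. So $\eta$ extends absolutely continuously to $\bar I$. Let $r_I$ and $t_I$ be its initial and final values. The chain rule gives
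$$\int_I\sigma^\pm(\eta)\,\dot\eta=\int_{r_I}^{t_I}\sigma^\pm .$$
Hence the action on $I$ is at least $\ell_\gamma(r_I,t_I)$, with equality if $\eta$ is monotone.

We have $r_I,t_I\in\{0,1\}$ for all but at most two components, and $\sum_I|t_I-r_I|\le C\int|\dot\xi|<\infty$. So only finitely many components have $r_I\ne t_I$. Retain these. The others have nonnegative action, and on each of them we freeze $\xi$ at its common initial and final value.

The resulting curve has the same endpoints as $\xi$. It is continuous, being the uniform limit of the curves obtained by freezing finitely many components. On each time interval outside the retained components it takes finitely many values, so it is constant there. The segments from $r_I$ to $t_I$ of the retained components thus form the required chain.

**(b)** *Every simple closed curve traces a circuit whose cost equals its action.*

Such a curve meets $V$, since an interval contains no simple closed curve. Start it at a vertex. Each $\eta$ above is then injective on $I$, hence monotone, and runs through a whole arc. So the chain constructed in (a) is a circuit with the same image, and its cost equals the action.

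## References

[BC] M. Bardi and I. Capuzzo-Dolcetta, *Optimal Control and Viscosity Solutions of Hamilton–Jacobi–Bellman Equations*, Birkhäuser, 1997.

[I] H. Ishii, A simple, direct proof of uniqueness for solutions of the Hamilton–Jacobi equations of eikonal type, *Proc. Amer. Math. Soc.* 100 (1987), 247–251.

[N] *Stationary Hamilton–Jacobi equations on infinite locally finite networks*, preprint, arXiv:2612.04100 (2026).

[P] M. Pozza, *Aubry set of eikonal Hamilton–Jacobi equations on networks*, arXiv:2412.01625 (2024).

[SC] D. Schieborn and F. Camilli, Viscosity solutions of Eikonal equations on topological networks, *Calc. Var. Partial Differential Equations* 46 (2013), 671–686; arXiv:1103.4041.

[SS] A. Siconolfi and A. Sorrentino, Global results for eikonal Hamilton–Jacobi equations on networks, *Anal. PDE* 11 (2018), 171–211; arXiv:1612.01152.
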